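\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=35mm,bottom=35mm,left=30mm,right=30mm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of X.~Liu: for a random Anosov system on a surface which is topologically mixing on fibers, the quenched correlations of H\"older observables decay exponentially, uniformly over all fibers. The proof averages densities along long stable arcs. This is almost invisible to future observations, and it turns every density that is regular in the unstable direction into a H\"older function bounded away from zero. The elementary argument for expanding maps then applies. No projective metric, disintegration of measures or coupling of unstable curves is needed.
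\end{abstract}

\title[Decay of random correlations by stable averaging]{Exponential decay of random correlations for random Anosov systems by averaging along stable leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

In this paper, we give a short and self-contained proof that quenched correlations decay exponentially for externally forced Anosov systems on surfaces. The force is a homeomorphism $\theta$ of a compact metric space $\Omega$. When the force is in state $\omega$, a closed surface $M$ is moved by a $C^2$ diffeomorphism $f_\omega$, so the evolution over $n$ steps is $f^n_\omega=f_{\theta^{n-1}\omega}\circ\cdots\circ f_\omega$. Suppose that these compositions are uniformly hyperbolic, and topologically mixing uniformly in $\omega$. This class was studied by Huang, Lian and Lu \cite{HLL}. Liu \cite{Liu} proved that the images of the volume from the remote past converge to measures $\mu_\omega$, and that for H\"older observables
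\[
\int_M(\psi\circ f^n_\omega)\,\varphi\,d\mu_\omega-\int_M\psi\,d\mu_{\theta^n\omega}\int_M\varphi\,d\mu_\omega
\]
tends to zero exponentially fast, with constants independent of $\omega$. This is the theorem that we reprove.

For a single Anosov diffeomorphism, exponential decay can be proved with Markov partitions \cite{Bowen}, Birkhoff cones \cite{Liv95,Viana} or coupling \cite{BL}. Random compositions of maps close to a fixed one have been treated with anisotropic Banach spaces \cite{DFGV} and with random towers \cite{ABR}. Liu's proof uses a cone of observables defined through cones of densities on stable leaves, and bounds the projective diameter of its image. As preparation it develops absolute continuity and H\"older regularity of the two foliations, and a disintegration of the volume on rectangles. The works closest to ours are those of Stenlund \cite{Sten}, who couples measures on unstable curves for slowly varying sequences of surface Anosov maps, and of Boukhecham and Kloeckner \cite{BK}, who transport mass along stable leaves for a single Anosov map. Both decompose measures into pieces carried by submanifolds, and then match the pieces by holonomy.

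Our proof works with functions on $M$ throughout. Let $\mathcal D_\omega$ be the set of probability densities whose logarithm is H\"older along unstable arcs, with a fixed constant. Let $Q_\omega$ be the operator on densities that slides each point a random, bounded distance along its stable leaf. We use three facts.
\begin{enumerate}
\item Replacing $\rho$ by $Q_\omega\rho$ changes an observation made $n$ steps later by an exponentially small amount.
\item If $\rho\in\mathcal D_\omega$, then $Q_\omega\rho$ is H\"older \emph{in all directions} and is at least $2c$ \emph{everywhere}, where $c>0$ is a constant.
\item After we subtract $c$ from $Q_\omega\rho$ and normalize, a fixed number $N$ of iterates returns the density to the class $\mathcal D$.
\end{enumerate}
The subtracted constant is the same for all densities. Hence the largest discrepancy $\Delta_n$ between two densities, as seen at time $n$ by a $\kappa$-H\"older observable, satisfies
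\[
\Delta_n\le(1-c)\Delta_{n-N}+C\lambda^{\kappa n}
\]
with $\lambda<1$, and the theorem follows. Only (2) takes work. Here dimension two is essential: the stable and unstable line fields are $C^1$, so sliding along leaves is an ordinary flow, whose Jacobian is given by Liouville's formula. We prove all of this from the definitions, using only calculus and basic facts on differential equations. In particular, we do not quote the stable manifold theorem or an absolute continuity theorem.

Several ingredients have earlier sources. Lemma \ref{lem:C1} is the random version of a theorem of Hirsch and Pugh \cite{HP}, and is proved by their fiber contraction idea. The series in Lemma \ref{lem:jac} is the classical formula for the Jacobian of a holonomy \cite{AS}; see \cite{PR} for its regularity in codimension one. Subtracting a constant and waiting for regularity to recover is the standard argument for expanding maps; see \cite{OSY}, \cite{KKM} and \cite[Section 2]{BK}. Averages over stable manifolds are used in \cite{Liv04}. Comparison with a randomly perturbed system is the method of \cite{Liv98,LSV}, where the noise has to shrink as the time horizon grows. The point here is that noise in the stable direction may have a large fixed size, and that it then reduces the problem to the argument for expanding maps.

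Section \ref{sec:2} fixes the setting and states the theorem. Section \ref{sec:3} proves four geometric lemmas, and Section \ref{sec:4} proves the theorem. The Appendix, which the proof does not use, shows that the mixing hypothesis always holds.

\section{Setting and Main Result}\label{sec:2}

The hypotheses in this section are those of \cite{Liu}.

\subsection{Anosov and mixing on fibers systems}
Let $M$ be a closed connected smooth Riemannian surface, with distance $d$ and normalized volume $m$. Let $\theta$ be a homeomorphism of a compact metric space $\Omega$, and let $\omega\mapsto f_\omega$ be a continuous map from $\Omega$ to $\mathrm{Diff}^2(M)$. We write $\phi(x,\omega)=(f_\omega x,\theta\omega)$ and $\phi^n(x,\omega)=(f^n_\omega x,\theta^n\omega)$.

We call $\phi$ \emph{Anosov on fibers} if there are $\lambda\in(0,1)$ and a splitting into lines $T_xM=E^s(x,\omega)\oplus E^u(x,\omega)$, continuous in $(x,\omega)$, such that $D_xf_\omega$ maps $E^s(x,\omega)$ to $E^s(\phi(x,\omega))$ and $E^u(x,\omega)$ to $E^u(\phi(x,\omega))$, and
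\[
|D_xf_\omega v|\le\lambda|v|\ \text{ for }v\in E^s(x,\omega),\qquad
|D_xf_\omega v|\ge\lambda^{-1}|v|\ \text{ for }v\in E^u(x,\omega).
\]
We call $\phi$ \emph{topologically mixing on fibers} if, given nonempty open sets $G,G'\subset M$, there is $n_0$ such that $f^n_\omega G$ meets $G'$ for all $n\ge n_0$ and all $\omega\in\Omega$.

\subsection{Random probability measures}
A \emph{random probability measure} is a family $(\mu_\omega)_{\omega\in\Omega}$ of Borel probability measures on $M$ such that $\omega\mapsto\mu_\omega(A)$ is measurable for each Borel set $A$. By the monotone class theorem, every weak$^*$ continuous family has this property. Invariance means that $(f_\omega)_*\mu_\omega=\mu_{\theta\omega}$ almost surely, with respect to a given $\theta$-invariant probability. We obtain this identity for every $\omega$, so the probability on $\Omega$ plays no role.

\subsection{Main result}
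For $\alpha\in(0,1]$, let $C^{0,\alpha}(M)$ be the space of real functions for which
\[
|\varphi|_\alpha=\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{d(x,y)^\alpha}
\]
is finite, with the norm $\|\varphi\|_{C^{0,\alpha}}=\sup|\varphi|+|\varphi|_\alpha$.

\begin{theorem}[Liu \cite{Liu}]\label{thm}
Let $\phi$ be Anosov on fibers and topologically mixing on fibers.
\begin{enumerate}
\item For every $\omega\in\Omega$, the weak$^*$ limit $\mu_\omega=\lim_{n\to\infty}(f^n_{\theta^{-n}\omega})_*m$ exists. It is continuous in $\omega$ and satisfies $(f_\omega)_*\mu_\omega=\mu_{\theta\omega}$. In particular, $(\mu_\omega)$ is an invariant random probability measure.
\item Let $\kappa,\nu\in(0,1]$. There are $K>1$ and $\Lambda\in(0,1)$, depending only on $\kappa$, $\nu$ and $\phi$, such that for all $\psi\in C^{0,\kappa}(M)$, $\varphi\in C^{0,\nu}(M)$, $\omega\in\Omega$ and $n\ge0$,
\begin{align*}
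\left|\int(\psi\circ f^n_{\theta^{-n}\omega})\,\varphi\,d\mu_{\theta^{-n}\omega}-\int\psi\,d\mu_\omega\int\varphi\,d\mu_{\theta^{-n}\omega}\right|
&\le K\|\psi\|_{C^{0,\kappa}}\|\varphi\|_{C^{0,\nu}}\Lambda^n,\\
\left|\int(\psi\circ f^n_\omega)\,\varphi\,d\mu_\omega-\int\psi\,d\mu_{\theta^n\omega}\int\varphi\,d\mu_\omega\right|
&\le K\|\psi\|_{C^{0,\kappa}}\|\varphi\|_{C^{0,\nu}}\Lambda^n.
\end{align*}
\end{enumerate}
\end{theorem}

The statement in \cite{Liu} asks that $\kappa+\nu$ be smaller than a constant $\nu_0$ of the system. The statement above contains it for any $\nu_0$. As noted in \cite{Liu}, the limit in (1) is the random SRB measure of Gundlach and Kifer \cite{GK}. We do not use this identification.

\section{Preliminary Lemmas}\label{sec:3}

In this section, we construct the stable and unstable flows on each fiber and prove the properties that we need. The letter $C$ and the symbol $O(\cdot)$ refer to constants that may change from line to line and depend only on the system. By compactness, the first two derivatives of $f_\omega$ and $(f_\omega)^{-1}$ are uniformly bounded, and the angle between $E^s$ and $E^u$ is bounded below. We fix a bound $R>1$ for the first derivatives of these maps, and put $J_\omega=|\det Df_\omega|$. We write $\nabla$ for the covariant derivative and $B(x,\delta)$ for a closed ball.

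\subsection{Smoothness of the stable and unstable subbundles on each fiber}

\begin{lemma}\label{lem:C1}
For every $\omega$, the line fields $E^s(\cdot,\omega)$ and $E^u(\cdot,\omega)$ are $C^1$. Every local unit vector field $X$ spanning one of them satisfies $\|\nabla X\|\le C$.
\end{lemma}

\begin{proof}
We treat $E^u$; for $E^s$, reverse time. Consider the cone of vectors $v^s+v^u\in E^s\oplus E^u$ with $|v^s|\le|v^u|$. The map $Df^n_\omega$ multiplies the ratio $|v^s|/|v^u|$ by at most $\lambda^{2n}$. For a unit vector $X$ in the cone at $x$, both $|D_xf^n_\omega X|$ and $\|D_xf^n_\omega\|$ are uniformly comparable to $\|D_xf^n_\omega|_{E^u}\|\ge\lambda^{-n}$. So we can fix $p$, independent of $\omega$, such that $g=f^p_\omega$ satisfies
\begin{equation}\label{eq:bunch}
\|D_xg\|\le\tfrac12|D_xg\,X|^2\quad\text{for all such }X.
\end{equation}

Let $X$ be a local $C^1$ unit field in the cone, and define its image $Y$ by $Y\circ g=DgX/|DgX|$. Let $\Pi$ be the orthogonal projection onto $(DgX)^\perp$, and regard $\nabla X$ as the endomorphism $v\mapsto\nabla_vX$. Differentiation gives
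\begin{equation}\label{eq:rec}
(\nabla Y)\circ g=\mathcal A(\omega,X)\nabla X+\mathcal B(\omega,X),
\end{equation}
where
\[
\mathcal A(\omega,X)P=\frac{\Pi\,Dg\,P\,(Dg)^{-1}}{|DgX|},\qquad
\mathcal B(\omega,X)v=\frac{\Pi\,(\nabla_{(Dg)^{-1}v}Dg)X}{|DgX|}.
\]
These coefficients are continuous functions of $\omega$ and of the unit vector $X$, so they are bounded and uniformly continuous. In dimension two,
\[
\|\Pi\,Dg\|=\frac{|\det Dg|}{|DgX|},\qquad\|(Dg)^{-1}\|=\frac{\|Dg\|}{|\det Dg|}.
\]
Hence $\|\mathcal A(\omega,X)\|\le\frac12$ by \eqref{eq:bunch}.

For each $\omega$, approximate $E^u(\cdot,\omega)$ by a smooth line field $E_{0,\omega}$ in the interior of the cone. The same field serves for nearby $\omega$, so we may take all the $E_{0,\omega}$ from a finite collection. Define $E_{n+1,\theta^p\omega}=(f^p_\omega)_*E_{n,\omega}$. These $C^1$ line fields stay in the cone and converge to $E^u$ uniformly in $(x,\omega)$. Span them locally by unit fields $X_{n,\omega}$ whose unstable components point the same way. By \eqref{eq:rec} and induction, $\|\nabla X_{n,\omega}\|\le C$. Therefore
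\[
\gamma=\limsup_{n,k\to\infty}\ \sup_{x,\omega}\|\nabla X_{n,\omega}(x)-\nabla X_{k,\omega}(x)\|
\]
is finite. Subtract the identities \eqref{eq:rec} for $X_{n,\omega}$ and $X_{k,\omega}$. Since $X_{n,\omega}-X_{k,\omega}\to0$ uniformly and the coefficients are uniformly continuous, we get $\gamma\le\gamma/2$. So $\gamma=0$, the derivatives converge uniformly, and the lemma follows.
\end{proof}

\subsection{Stable and unstable flows}
Let $S_\omega$ and $U_\omega$ be unit vector fields spanning $E^s(\cdot,\omega)$ and $E^u(\cdot,\omega)$, and let $h_s$ and $u_t$ be their flows. We omit $\omega$ when the fiber is clear. By Lemma \ref{lem:C1}, these flows are $C^1$ jointly in time and space, and $\|Dh_s\|,\|Du_s\|\le e^{C|s|}$. We call their orbit segments \emph{stable} and \emph{unstable arcs}. By invariance of the splitting and uniqueness for differential equations, $f_\omega$ and its inverse preserve both kinds of arcs. The map $f_\omega$ multiplies the length of a stable arc by at most $\lambda$, and $(f_\omega)^{-1}$ does the same for an unstable arc.

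\begin{remark}\label{rem:orient}
We do not need the line fields to be orientable. In general, $S$, $U$ and their flows are defined on the four-sheeted Riemannian cover
\[
\widehat M_\omega=\{(x,v,w):\ v\in E^s(x,\omega),\ w\in E^u(x,\omega),\ |v|=|w|=1\},
\]
and functions on $M$ are identified with their lifts. For $x\in M$, the expression $u_th_sx$ means that we lift $x$, apply the flows and project. Nearby points are given nearby lifts. Another choice of lift only changes the signs of $s$ and $t$, and all parameter ranges and averages below are symmetric. The one global use of a flow is the change of variables in \eqref{eq:dual}, which is made on $\widehat M_\omega$ with its normalized volume.
\end{remark}

Define $\Phi_x:\mathbb R^2\to M$ by $\Phi_x(s,t)=u_th_sx$. Note that $\Phi_{h_{s'}x}(s,t)=\Phi_x(s'+s,t)$.

\begin{lemma}\label{lem:chart}
There are $r\in(0,1)$ and $C_0\ge1$ such that the following hold for all $x$ and $\omega$.
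\begin{enumerate}
\item For $|t|\le1$ and all $s$, we have $\partial_t\Phi_x=U\circ\Phi_x$ and $|\partial_s\Phi_x-S\circ\Phi_x|\le C_0|t|$.
\item On $[-r,r]^2$, the map $\Phi_x$ is injective and its Jacobian is at least $1/C_0$.
\item For $0<\varepsilon\le r$, we have $\Phi_x([-\varepsilon,\varepsilon]^2)\supset B(x,\varepsilon/C_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity is the definition of $u_t$. Along the curve $t\mapsto\Phi_x(s,t)$, the field $V=\partial_s\Phi_x$ solves the variational equation $\nabla_tV=\nabla_VU$. So $V$ and $S\circ\Phi_x$ both have bounded covariant derivatives for $|t|\le1$. They agree at $t=0$, which proves (1).

Use exponential coordinates at $x$ with respect to the basis $S(x),U(x)$, whose angle is bounded below. In these coordinates $\Phi_x(0)=0$, and $D\Phi_x=\mathrm{Id}+O(|s|+|t|)$ by (1) and Lemma \ref{lem:C1}. Thus, for a uniform $r$, the derivative of $\Phi_x-\mathrm{Id}$ has norm at most $\frac12$ on $[-r,r]^2$, for the maximum norm on $\mathbb R^2$. This gives (2). By the contraction principle, the image of $[-\varepsilon,\varepsilon]^2$ contains $[-\varepsilon/2,\varepsilon/2]^2$, which gives (3).
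\end{proof}

\subsection{A consequence of mixing on fibers}
The mixing hypothesis enters only through the next lemma.

\begin{lemma}\label{lem:cover}
There is $T\ge1$ such that $\Phi_x([-T,T]\times[-1,1])=M$ for all $x$ and $\omega$.
\end{lemma}

\begin{proof}
Put $\varepsilon=r/(2C_0)$, and cover $M$ by finitely many nonempty open sets of diameter at most $\varepsilon/C_0$. Applying mixing to all pairs of these sets, we find a single $n$ with the following property: for all $x,y,\omega$ there is $z$ such that
\[
d(z,y)\le\varepsilon/C_0,\qquad d(f^n_\omega z,f^n_\omega x)\le\varepsilon/C_0.
\]
By Lemma \ref{lem:chart}(3), some point $f^n_\omega z'$ is joined to $f^n_\omega x$ by a stable arc and to $f^n_\omega z$ by an unstable arc, both of length at most $\varepsilon$. Pulling back, we get $z'=h_sx$ with $|s|\le R^n$, and $d(z',z)\le\varepsilon$. So $d(z',y)\le r/C_0$, and $y\in\Phi_{z'}([-r,r]^2)$ by Lemma \ref{lem:chart}(3) again. Take $T=R^n+1$.
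\end{proof}

\subsection{H\"older continuity of the Jacobian of the stable flow}
We fix this $T$, and write $j_\omega(x,s)=|\det D_xh_s|$.

\begin{lemma}\label{lem:jac}
There is $\beta_0\in(0,1)$ such that, for $|s|\le3T$, the function $\log j_\omega(x,s)$ is bounded and $\beta_0$-H\"older in $(x,s)$, uniformly in $\omega$.
\end{lemma}

\begin{proof}
Let $I$ be the stable arc from $x$ to $y=h_sx$, and choose the sign of $S_\omega$ so that it points along $I$. By Liouville's formula, $\log j_\omega(x,s)=\int_I\dv S_\omega$, where the integral is with respect to arc length.

Put $J^s_\omega=|Df_\omega S_\omega|$ and $\ell_\omega=\log(J_\omega/J^s_\omega)$. By Lemma \ref{lem:C1}, the functions $\ell_\omega$ are uniformly bounded in $C^1(M)$. Every $C^1$ vector field $X$ satisfies
\[
\big(\dv (f_\omega)_*X\big)\circ f_\omega=\dv X+X\log J_\omega .
\]
We apply this to $X=S_\omega/J^s_\omega$, whose image is $S_{\theta\omega}$, pointing along $f_\omega I$. The result is
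\[
J^s_\omega\cdot(\dv S_{\theta\omega})\circ f_\omega=\dv S_\omega+S_\omega\ell_\omega .
\]
Integrating over $I$, we obtain
\[
\int_I\dv S_\omega=\ell_\omega(x)-\ell_\omega(y)+\int_{f_\omega I}\dv S_{\theta\omega}.
\]
The divergences are bounded and $f^n_\omega I$ has length at most $3T\lambda^n$. So iteration gives
\[
\log j_\omega(x,s)=\sum_{n\ge0}\big[\ell_{\theta^n\omega}(f^n_\omega x)-\ell_{\theta^n\omega}(f^n_\omega h_sx)\big].
\]
The $n$-th term is bounded by $C\lambda^n$ and is $CR^n$-Lipschitz in $(x,s)$. Its $\beta_0$-H\"older constant is therefore at most $C(\lambda^{1-\beta_0}R^{\beta_0})^n$, which is summable for small $\beta_0$.
\end{proof}

\section{Proof of Main Result}\label{sec:4}

In this section, we fix $\kappa,\nu\in(0,1]$ and put $\beta=\min\{\beta_0,\nu\}$. Constants may now depend on $\kappa$ and $\nu$ as well. The fiber transfer operator
\[
L_\omega\rho=(\rho/J_\omega)\circ(f_\omega)^{-1}
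\]
gives the density of $(f_\omega)_*(\rho m)$. We write $L^n_\omega=L_{\theta^{n-1}\omega}\circ\cdots\circ L_\omega$.

\subsection{Construction of the class of densities}
For $a\ge0$, let $\mathcal D_\omega(a)$ be the set of continuous functions $\rho:M\to(0,\infty)$ such that $\int\rho\,dm=1$ and
\[
|\log\rho(u_tx)-\log\rho(x)|\le a|t|^\beta\quad\text{for all }x\in M,\ t\in\mathbb R.
\]
Since $d(u_tx,x)\le|t|$, this set contains every probability density with $|\log\rho|_\beta\le a$. Put
\[
b=\sup_\omega|\log J_\omega|_\beta,\qquad a_0=\frac b{1-\lambda^\beta},\qquad\mathcal D_\omega=\mathcal D_\omega(a_0+1).
\]
The inverse of $f_\omega$ shrinks unstable arcs by the factor $\lambda$, so $L_\omega$ maps $\mathcal D_\omega(a)$ into $\mathcal D_{\theta\omega}(\lambda^\beta(a+b))$. By induction,
\begin{equation}\label{eq:recover}
L^n_\omega\mathcal D_\omega(a)\subset\mathcal D_{\theta^n\omega}(\lambda^{\beta n}a+a_0).
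\end{equation}

\subsection{Averaging along the stable leaves}
Let $\eta(s)=\frac1{2T}\max\{1-\frac{|s|}{2T},0\}$. This is an even Lipschitz probability density supported on $[-2T,2T]$. Define
\[
Q_\omega\rho(x)=\int W(x,s)\,\rho(h_sx)\,ds,\qquad W(x,s)=\eta(s)j_\omega(x,s).
\]
For continuous $g$, the change of variables $y=h_sx$ gives
\begin{equation}\label{eq:dual}
\int g\,Q_\omega\rho\,dm=\int\eta(s)\int g(h_{-s}y)\,\rho(y)\,dm(y)\,ds.
\end{equation}
In particular, $Q_\omega$ maps probability densities to probability densities. For $|s|\le2T$ we have $d(f^n_\omega h_{-s}y,f^n_\omega y)\le2T\lambda^n$. So \eqref{eq:dual} with $g=\psi\circ f^n_\omega$ yields, for $\rho\in\mathcal D_\omega$,
\begin{equation}\label{eq:free}
\left|\int(\psi\circ f^n_\omega)\,(Q_\omega\rho-\rho)\,dm\right|\le|\psi|_\kappa(2T\lambda^n)^\kappa.
\end{equation}
The next proposition is the main step.

\begin{proposition}\label{prop:smooth}
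There are $c\in(0,\frac12]$ and $H>0$ such that, for all $\omega$ and all $\rho\in\mathcal D_\omega$,
\[
Q_\omega\rho\ge2c\qquad\text{and}\qquad|Q_\omega\rho|_\beta\le H.
\]
\end{proposition}

\begin{proof}
We first show that, for every $x$,
\begin{equation}\label{eq:mass}
C^{-1}\le\int_{-T}^{T}\rho(h_sx)\,ds\le\int_{-3T}^{3T}\rho(h_sx)\,ds\le C.
\end{equation}
For $|t|\le1$, the values $\rho(\Phi_x(s,t))$ and $\rho(h_sx)$ differ by a factor of at most $e^{a_0+1}$. By Lemmas \ref{lem:cover} and \ref{lem:chart}(1), $\Phi_x$ maps $[-T,T]\times[-1,1]$ onto $M$ with bounded Jacobian. Hence
\[
1=\int\rho\,dm\le C\int_{-T}^T\int_{-1}^1\rho(\Phi_x(s,t))\,dt\,ds\le C\int_{-T}^T\rho(h_sx)\,ds.
\]
In the other direction, Lemma \ref{lem:chart}(2) gives, for every $z$,
\[
\int_{-r}^r\rho(h_sz)\,ds\le C\int_{-r}^r\int_{-r}^r\rho(\Phi_z(s,t))\,dt\,ds\le C\int\rho\,dm=C.
\]
Covering $[-3T,3T]$ by intervals of length $2r$, we obtain \eqref{eq:mass}.

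By Lemma \ref{lem:jac}, the weight $W$ is uniformly bounded and uniformly $\beta$-H\"older for $|s|\le3T$, and $W\ge C^{-1}$ for $|s|\le T$. So \eqref{eq:mass} gives $2c\le Q_\omega\rho\le C$ for a uniform $c\in(0,\frac12]$.

Because of this upper bound, it suffices to prove the H\"older estimate when $\varepsilon=d(x,y)$ is smaller than a uniform constant. For $|s|\le2T$ we have $d(h_sx,h_sy)\le C\varepsilon$. By Lemma \ref{lem:chart} at the point $h_sx$, there is a unique pair $(\sigma(s),\tau(s))\in[s-r,s+r]\times[-r,r]$ with
\[
h_sy=\Phi_x(\sigma(s),\tau(s)),
\]
and it satisfies $|\sigma(s)-s|+|\tau(s)|\le C\varepsilon$. By uniqueness and the inverse function theorem, $\sigma$ and $\tau$ are $C^1$. We differentiate in $s$ and use Lemma \ref{lem:chart}(1). At the point $h_sy$, this gives
\[
S=\sigma'(s)\,\big(S+O(\varepsilon)\big)+\tau'(s)\,U.
\]
Projecting onto $E^s$ along $E^u$, we find $\sigma'(s)=1+O(\varepsilon)$. Moreover, since $h_sy=u_{\tau(s)}h_{\sigma(s)}x$,
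\[
\rho(h_sy)\le(1+C\varepsilon^\beta)\,\rho(h_{\sigma(s)}x),
\]
and the H\"older bound on $W$ gives $W(y,s)\le W(x,\sigma(s))+C\varepsilon^\beta$. We change the variable from $s$ to $\sigma$ and use \eqref{eq:mass}:
\[
Q_\omega\rho(y)\le\int_{-3T}^{3T}\big(W(x,\sigma)+C\varepsilon^\beta\big)\rho(h_\sigma x)\,d\sigma\le Q_\omega\rho(x)+C\varepsilon^\beta.
\]
Exchanging $x$ and $y$ finishes the proof.
\end{proof}

\subsection{Exponential loss of memory}

\begin{proposition}\label{prop:memory}
There are $C_1>0$ and $\Lambda\in(0,1)$ such that, for all $\omega$, all $\rho_1,\rho_2\in\mathcal D_\omega$, all $\psi\in C^{0,\kappa}(M)$ and all $n\ge0$,
\[
\left|\int(\psi\circ f^n_\omega)\,(\rho_1-\rho_2)\,dm\right|\le C_1|\psi|_\kappa\Lambda^n.
\]
\end{proposition}

\begin{proof}
Let $\Delta_n$ be the supremum of the left side over all $\omega$, all $\rho_1,\rho_2\in\mathcal D_\omega$ and all $\psi$ with $|\psi|_\kappa\le1$. Then $\Delta_n\le(\operatorname{diam}M)^\kappa$. Fix $N\ge1$ with $\lambda^{\beta N}H/c\le1$.

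By Proposition \ref{prop:smooth}, the functions
\[
\tilde\rho_i=\frac{Q_\omega\rho_i-c}{1-c},\qquad i=1,2,
\]
are probability densities with $|\log\tilde\rho_i|_\beta\le H/c$. So $L^N_\omega\tilde\rho_i\in\mathcal D_{\theta^N\omega}$ by \eqref{eq:recover}. For $n\ge N$,
\[
\int(\psi\circ f^n_\omega)(Q_\omega\rho_1-Q_\omega\rho_2)\,dm
=(1-c)\int(\psi\circ f^{n-N}_{\theta^N\omega})(L^N_\omega\tilde\rho_1-L^N_\omega\tilde\rho_2)\,dm.
\]
Together with \eqref{eq:free}, this shows that
\[
\Delta_n\le(1-c)\Delta_{n-N}+2(2T)^\kappa\lambda^{\kappa n}.
\]
Choose $\Lambda\in[\lambda^\kappa,1)$ so close to $1$ that $q=(1-c)\Lambda^{-N}<1$. The numbers $d_n=\Lambda^{-n}\Delta_n$ satisfy $d_n\le q\,d_{n-N}+2(2T)^\kappa$ for $n\ge N$, so they are bounded.
\end{proof}

\subsection{Construction of the random SRB measure}
We prove part (1) of Theorem \ref{thm}. The measure $m_{k,\omega}=(f^k_{\theta^{-k}\omega})_*m$ has density $\rho_{k,\omega}=L^k_{\theta^{-k}\omega}1$, which lies in $\mathcal D_\omega(a_0)$ by \eqref{eq:recover}. For $\psi\in C^{0,\kappa}(M)$, Proposition \ref{prop:memory} on the fiber $\theta^{-n}\omega$ gives
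\[
\left|\int\psi\,dm_{n+k,\omega}-\int\psi\,dm_{n,\omega}\right|
=\left|\int(\psi\circ f^n_{\theta^{-n}\omega})(\rho_{k,\theta^{-n}\omega}-1)\,dm\right|\le C_1|\psi|_\kappa\Lambda^n.
\]
H\"older functions are dense in $C^0(M)$. Hence, for every continuous $\psi$, the continuous functions $\omega\mapsto\int\psi\,dm_{n,\omega}$ converge uniformly on $\Omega$. By the Riesz representation theorem, $m_{n,\omega}$ converges weak$^*$ to a probability measure $\mu_\omega$, which depends continuously on $\omega$. Passing to the limit in $(f_\omega)_*m_{n,\omega}=m_{n+1,\theta\omega}$ gives $(f_\omega)_*\mu_\omega=\mu_{\theta\omega}$.

\subsection{Proof of the exponential decay of the past and future random correlations}
We prove part (2) of Theorem \ref{thm}. By homogeneity, we may assume that $\|\varphi\|_{C^{0,\nu}}=\frac12$. Since $\beta\le\nu$, we then have $|\varphi|_\beta\le1$. The function $g=\varphi+2$ satisfies $1\le g\le3$ and $|\log g|_\beta\le1$. Put $Z_k=\int g\,dm_{k,\omega}\le3$. Both $g\rho_{k,\omega}/Z_k$ and $\rho_{k,\omega}$ belong to $\mathcal D_\omega$, so Proposition \ref{prop:memory} gives
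\[
\left|\int(\psi\circ f^n_\omega)\,g\,dm_{k,\omega}-Z_k\int\psi\circ f^n_\omega\,dm_{k,\omega}\right|\le3C_1|\psi|_\kappa\Lambda^n.
\]
The constant $2$ in $g$ cancels on the left side. We let $k\to\infty$ and use $(f^n_\omega)_*\mu_\omega=\mu_{\theta^n\omega}$:
\[
\left|\int(\psi\circ f^n_\omega)\,\varphi\,d\mu_\omega-\int\psi\,d\mu_{\theta^n\omega}\int\varphi\,d\mu_\omega\right|\le3C_1|\psi|_\kappa\Lambda^n.
\]
This is the estimate for future correlations, with $K=6C_1+1$. It holds for every $\omega$, and replacing $\omega$ by $\theta^{-n}\omega$ gives the estimate for past correlations. Theorem \ref{thm} is proved.\qed

\appendix
\section{Anosov on Fibers Systems on Surfaces are Mixing on Fibers}

Here we show that the mixing hypothesis can be deleted from Theorem \ref{thm}. For a single diffeomorphism this is classical \cite{Franks,Newhouse}, and the topological argument below goes back to Kneser \cite{Kneser}. We use the Poincar\'e--Bendixson theorem in the following form: if a $C^1$ vector field without zeros on an open subset of the plane has a half-orbit in a compact subset, then it has a periodic orbit.

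\begin{proposition}
In the setting of Section \ref{sec:2}, if $\phi$ is Anosov on fibers, then it is topologically mixing on fibers.
\end{proposition}

\begin{proof}
Lemmas \ref{lem:C1} and \ref{lem:chart} were proved without mixing. Neither flow has a periodic orbit. Indeed, its forward or backward images would be closed stable or unstable curves of arbitrarily small length, against Lemma \ref{lem:chart}(2).

We claim that $\Phi_x(\mathbb R^2)=M$ for all $x$ and $\omega$. We work in the component $\Sigma$ of $\widehat M_\omega$ that contains the chosen lift of $x$. It covers $M$, and it is a torus because it carries the frame $S,U$. The set $V=\Phi_x(\mathbb R^2)\subset\Sigma$ is invariant under $u_t$, and it is open by Lemma \ref{lem:chart}(2). The $h$-orbit of $x$ has an accumulation point, so it repeatedly crosses a short unstable arc. The orbit segment between two consecutive crossings, together with the subarc joining them, is a simple closed curve $\Gamma\subset V$. If $\Gamma$ bounded a disc, this disc would be forward or backward invariant under $h_s$, because $S$ crosses the subarc in one direction only. The Poincar\'e--Bendixson theorem would then give a periodic orbit. So $\Sigma\setminus\Gamma$ is an open annulus. The set $\Sigma\setminus V$ is a compact $u_t$-invariant subset of this annulus, and by the same theorem it is empty. This proves the claim.

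Thus, for each $(x,y,\omega)$, the arcs $h_{[-k,k]}x$ and $u_{[-k,k]}y$ meet when $k$ is large. These arcs depend continuously on $(x,y,\omega)$, since the line fields are jointly continuous and uniformly Lipschitz on $M$. So the triples for which the arcs are at distance less than $r/C_0$ form an open set, which increases with $k$. By compactness, one $k$ serves for all triples. By Lemma \ref{lem:chart}(3), the arcs of radius $k+1$ then always meet.

Finally, let $G\supset B(y,\varepsilon)$ and $G'\supset B(x,\varepsilon)$. Every sufficiently large $n$ is a sum $n_1+n_2$ with $(k+1)\lambda^{n_i}\le\varepsilon$ for $i=1,2$. For any $\omega$, on the fiber $\theta^{n_1}\omega$, the unstable arc of radius $k+1$ about $f^{n_1}_\omega y$ meets the stable arc of radius $k+1$ about $(f^{n_2}_{\theta^{n_1}\omega})^{-1}x$. Write a common point as $f^{n_1}_\omega z$. Then $z\in G$ and $f^n_\omega z\in G'$.
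\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} J.~F. Alves, W. Bahsoun and M. Ruziboev, Almost sure rates of mixing for partially hyperbolic attractors, \emph{J. Differential Equations} 311 (2022), 98--157.

\bibitem{AS} D.~V. Anosov and Ya.~G. Sinai, Some smooth ergodic systems, \emph{Russian Math. Surveys} 22 (1967), no.~5, 103--167.

\bibitem{BK} H. Boukhecham and B.~R. Kloeckner, Mixing speed and stability of SRB measures through optimal transportation, arXiv:2309.05350.

\bibitem{Bowen} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{BL} X. Bressaud and C. Liverani, Anosov diffeomorphisms and coupling, \emph{Ergodic Theory Dynam. Systems} 22 (2002), 129--152.

\bibitem{DFGV} D. Dragi\v{c}evi\'c, G. Froyland, C. Gonz\'alez-Tokman and S. Vaienti, A spectral approach for quenched limit theorems for random hyperbolic dynamical systems, \emph{Trans. Amer. Math. Soc.} 373 (2020), 629--664.

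\bibitem{Franks} J. Franks, Anosov diffeomorphisms, in \emph{Global Analysis}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 61--93.

\bibitem{GK} V.~M. Gundlach and Y. Kifer, Random hyperbolic systems, in \emph{Stochastic Dynamics}, Springer, 1999, 117--145.

\bibitem{HP} M.~W. Hirsch and C.~C. Pugh, Stable manifolds and hyperbolic sets, in \emph{Global Analysis}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 133--163.

\bibitem{HLL} W. Huang, Z. Lian and K. Lu, Ergodic theory of random Anosov systems mixing on fibers, arXiv:1612.08394.

\bibitem{Kneser} H. Kneser, Regul\"are Kurvenscharen auf den Ringfl\"achen, \emph{Math. Ann.} 91 (1924), 135--154.

\bibitem{KKM} A. Korepanov, Z. Kosloff and I. Melbourne, Explicit coupling argument for non-uniformly hyperbolic transformations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 149 (2019), 101--130.

\bibitem{Liu} X. Liu, Exponential decay of random correlations for random Anosov systems mixing on fibers, arXiv:2110.01943.

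\bibitem{Liv95} C. Liverani, Decay of correlations, \emph{Ann. of Math.} 142 (1995), 239--301.

\bibitem{Liv98} C. Liverani, Flows, random perturbations and rate of mixing, \emph{Ergodic Theory Dynam. Systems} 18 (1998), 1421--1446.

\bibitem{Liv04} C. Liverani, On contact Anosov flows, \emph{Ann. of Math.} 159 (2004), 1275--1312.

\bibitem{LSV} C. Liverani, B. Saussol and S. Vaienti, A probabilistic approach to intermittency, \emph{Ergodic Theory Dynam. Systems} 19 (1999), 671--685.

\bibitem{Newhouse} S.~E. Newhouse, On codimension one Anosov diffeomorphisms, \emph{Amer. J. Math.} 92 (1970), 761--770.

\bibitem{OSY} W. Ott, M. Stenlund and L.-S. Young, Memory loss for time-dependent dynamical systems, \emph{Math. Res. Lett.} 16 (2009), 463--475.

\bibitem{PR} A.~A. Pinto and D.~A. Rand, Smoothness of holonomies for codimension 1 hyperbolic dynamics, \emph{Bull. London Math. Soc.} 34 (2002), 341--352.

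\bibitem{Sten} M. Stenlund, Non-stationary compositions of Anosov diffeomorphisms, \emph{Nonlinearity} 24 (2011), 2991--3018.

\bibitem{Viana} M. Viana, \emph{Stochastic Dynamics of Deterministic Systems}, IMPA, Rio de Janeiro, 1997.

\end{thebibliography}

\end{document}
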